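\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mass}{\mathbf M}
\newcommand{\vare}{\varepsilon}
\newcommand{\VFto}{\stackrel{\mathcal{VF}}{\longrightarrow}}

\begin{document}

\title[Distance Below on a Skeleton]{Volume Above Distance Below on a Skeleton or on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g_0)$ be a compact oriented Riemannian manifold with boundary. We prove that continuous metrics $g_j$ converge to $g_0$ in the volume preserving intrinsic flat sense if their volumes are asymptotically at most that of $g_0$, and their distances are asymptotically at least those of $g_0$ on the codimension one skeleton of one fixed, sufficiently fine triangulation. No inequality between the metric tensors, no diameter bound and no bound on boundary area is needed. This strengthens theorems of Allen--Perales and Allen--Bryden. On a simple manifold with solenoidally injective ray transform, it suffices to have the asymptotic lower bound on the boundary and a lower bound with a fixed error in the interior. Both results come with a H\"older rate and allow the topology to vary.
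\end{abstract}

\maketitle

\section{Introduction}

A volume above distance below (VADB) theorem deduces intrinsic flat convergence from a lower bound on Riemannian metrics and an upper bound on their volumes. The first one, for closed manifolds, is due to Allen, Perales and Sormani \cite{APS}. Allen and Perales \cite[Theorem 1.1]{AP} treated a compact oriented manifold $M^m$ with boundary. They showed that $M_j=(M,g_j)$ converges to $M_0=(M,g_0)$ in the volume preserving intrinsic flat sense when
\begin{equation}\label{eq:old}
g_j\ge\left(1-\tfrac1j\right)g_0,\qquad \diam(M_j)\le D,\qquad \vol(M_j)\to\vol(M_0),
\end{equation}
and the boundary metrics converge in $L^{\frac{m-1}2}$. Allen and Bryden \cite{AB} replaced the last condition by a bound on the area of the boundary.

These theorems impose the lower bound on every tangent vector. We show that it is only needed for distances between points of a fixed set of measure zero, and that the bounds on diameter and boundary area can be dropped. We write $d_j$ for the length distance of $g_j$.

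\begin{thm}\label{thm:skeleton}
Let $M_0=(M^m,g_0)$, $m\ge2$, be a smooth, compact, connected, oriented Riemannian manifold, with or without boundary. There is $\rho=\rho(M_0)>0$ with the following property. Let $M_j=(M,g_j)$ be continuous Riemannian manifolds, and let $\Gamma_j\supset\partial M$ be closed sets such that each component of $M\setminus\Gamma_j$ has $d_0$-diameter at most $\rho$. If
\begin{equation}\label{eq:below}
d_j(p,q)\ge d_0(p,q)-\delta_j\quad\forall p,q\in\Gamma_j,\qquad\delta_j\to0,
\end{equation}
and
\begin{equation}\label{eq:above}
\limsup_{j\to\infty}\vol(M_j)\le\vol(M_0),
\end{equation}
then $M_j\VFto M_0$.
\end{thm}

The choice $\Gamma_j=M$, $\delta_j=\diam(M_0)/j$ recovers the theorem of Allen and Perales, and the theorem of Allen and Bryden follows in the same way. The main point, however, is that $\rho$ does not tend to zero. All the $\Gamma_j$ may equal the $(m-1)$-skeleton of a single triangulation.

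When $M_0$ is simple, the interior part of the skeleton can be exchanged for a lower bound whose error does not tend to zero.

\begin{thm}\label{thm:boundary}
Let $M_0=(M,g_0)$ be an oriented, simple, s-injective manifold. There is $\kappa=\kappa(M_0)>0$ such that, if continuous metrics $g_j$ satisfy \eqref{eq:above} and
\begin{align}
d_j(p,q)&\ge d_0(p,q)-\delta_j\quad\forall p,q\in\partial M,\qquad\delta_j\to0,\\
d_j(p,q)&\ge d_0(p,q)-\kappa\quad\ \forall p,q\in M,\label{eq:coarse}
\end{align}
then $M_j\VFto M_0$.
\end{thm}

The terms simple and s-injective are recalled in Section \ref{sec:background}. According to the recent preprint \cite{TT}, every simple manifold is s-injective. We keep the hypothesis so that nothing below depends on that preprint.

Both theorems follow from an estimate in which the topology is free. A \emph{competitor} is a pair $(X,f)$, where $X$ is a compact, connected, oriented smooth $m$-manifold with a continuous Riemannian metric and $f:(X,\partial X)\to(M,\partial M)$ is a continuous map of degree one. We say that $M_0$ has \emph{extendable geodesics} if any two of its points lie on a shortest path joining two boundary points. Simple manifolds have this property.

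\begin{thm}\label{thm:main}
Let $M_0$ be as in Theorem \ref{thm:skeleton}. There are $\rho,\kappa,C>0$, depending only on $M_0$ and, in case \textup{(II)}, on $K$, for which the following holds. Let $(X,f)$ be a competitor, let $\Gamma\supset\partial X$ be closed, let $\vare,\delta\in[0,1]$, and suppose that
\begin{equation}\label{eq:hyp}
d_0(fx,fy)\le d_X(x,y)+\delta\quad\forall x,y\in\Gamma,\qquad \vol(X)\le\vol(M_0)+\vare.
\end{equation}
Assume one of the following.
\begin{enumerate}
\item[(I)] The image under $f$ of each component of $X\setminus\Gamma$ has $d_0$-diameter at most $\rho$.
\item[(II)] $M_0$ is a domain with extendable geodesics in a simple s-injective manifold $K$, and $d_0(fx,fy)\le d_X(x,y)+\kappa$ for all $x,y\in X$.
\end{enumerate}
Then
\begin{equation}\label{eq:concl}
\vol(X)\ge\vol(M_0)-C\delta,\qquad d_{\mathcal F}(X,M_0)\le C(\vare+\delta)^{\frac1{m+2}}.
\end{equation}
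\end{thm}

The constants do not depend on $\Gamma$. By Proposition \ref{prop:handle}, case (II) with $\Gamma=\partial X$ fails whenever geodesics are not extendable. So among domains in $K$, extendability is necessary and sufficient for this form of VADB.

Our results are closely related to the theory of minimal fillings. Burago and Ivanov \cite{BI1,BI2} proved that nearly Euclidean and nearly hyperbolic regions are the unique minimal fillings of their boundary distances. This is what suggests that small cells need no hypothesis. Thin bands in simple manifolds are treated in \cite{TB}, and volume comparison among smoothly close metrics in \cite{CDS,Iv2}. These works concern a volume inequality and its equality case. On the side of stability, Ivanov \cite{Iv1} proved Gromov--Hausdorff closeness to a convex Euclidean region, assuming that the boundary distances and the volumes are close and that balls have a lower volume bound. Basso, Creutz and Soultanis \cite{BCS} and Del Nin and Perales \cite{DP} identified intrinsic flat limits of spaces with $1$-Lipschitz maps to Euclidean space, under sharp bounds on volume and boundary volume.

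Two questions remain open here. We do not remove \eqref{eq:coarse}; doing so would settle the minimal filling conjecture of \cite{BI1} for metrics on $M$. We also do not claim that the exponent in \eqref{eq:concl} is optimal.

The proof has two main ingredients. The first replaces $f$ by a map $P$ whose differential is close to an isometry in $L^2$. We extend distance functions from $\Gamma$ to $X$ and project back to the model, as Burago and Ivanov do. The Jacobian of $P$ can exceed one by an error which is quadratic in the part $w$ lost by the projection. A general manifold has no global family of smooth distance functions, and the necessary cutoff adds an error which is linear in $w$. We absorb both errors by a one-sided Poincar\'e inequality along preimages of short geodesics, which have to meet $\Gamma$. In case (II) a compactness estimate for the ray transform plays this role.

The second ingredient turns the $L^2$ bound into an upper bound for distances on most of $X$. The matching lower bound, which in \cite{AP,AB} is part of the hypothesis, is then carried from $\Gamma$ along extended geodesics.

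Section \ref{sec:background} fixes notation and gives an estimate for the intrinsic flat distance which does not involve boundary area. Section \ref{sec:examples} contains examples. Section \ref{sec:upper} proves the upper bound for distances, and Section \ref{sec:straight} constructs $P$. The main theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:GH} applies them to Gromov--Hausdorff convergence.

\section{Background}\label{sec:background}

\subsection{Notation}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on the model geometry. The unit tangent bundle of a manifold $N$ is $UN$. It carries the Liouville measure $dy\,dv$, where $dv$ is the uniform probability measure on each fibre. The geodesic flow is $\varphi_t$, with generator $\mathsf X$.

For a linear map $L$ between oriented Euclidean $m$-spaces, $|L|$ is the operator norm and $\adj L$ is the adjugate, so that $L\adj L=(\det L)I$. We write $e(L)$ for the Hilbert--Schmidt distance from $L$ to the orientation preserving isometries. For $0<t\le1$,
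\begin{equation}\label{eq:alg}
\begin{gathered}
1\le2\det L+Ce(L)^2,\qquad |\det L|-\det L\le Ce(L)^2,\\
|\adj L|\le(1+t)\det L+Ct^{-1}e(L)^2,
\end{gathered}
\end{equation}
where $C$ depends on $m$ and a bound for $|L|$. This is clear when $e(L)$ is bounded away from zero. For small $e(L)$ it follows from $\det L\ge\frac12$ and $|\adj L|\le\det L+Ce(L)$.

\subsection{Intrinsic Flat Distance}
The intrinsic flat distance $d_{\mathcal F}$ of Sormani and Wenger \cite{SW} is the infimum of $\mass(U)+\mass(V)$ over all distance preserving embeddings of the two spaces in a complete metric space and all ways to write the difference of their currents as $U+\partial V$. Here $U$ and $V$ are integral currents in the sense of \cite{AK}. The notation $M_j\VFto M_0$ means that $d_{\mathcal F}(M_j,M_0)\to0$ and $\vol(M_j)\to\vol(M_0)$.

As in \cite{APS,AP}, we estimate $d_{\mathcal F}$ from a large set on which distances almost agree. Slicing near that set removes the dependence on boundary area and diameter.

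\begin{lem}\label{lem:flat}
Let $d$ be a metric on $M$ which is biLipschitz to $d_0$, and let $(X,F)$ be a competitor with $F$ $L$-Lipschitz for $d$, $L\ge1$. Let $\eta>0$ and let $W\subset X$ be a nonempty Borel set with
\[
|d_X(x,y)-d(Fx,Fy)|\le\eta,\qquad d(Fx,\partial M)\ge\eta\qquad\forall x,y\in W.
\]
Then $d_{\mathcal F}\big(X,(M,d,[[M]])\big)\le C(m,L)\big(\eta\vol(X)+\vol(X\setminus W)\big)$.
\end{lem}

\begin{proof}
Extend the two metrics to $X\sqcup M$ by letting the distance from $x\in X$ to $y\in M$ be $\inf_{z\in W}\{d_X(x,z)+\eta+d(Fz,y)\}$. Embed this space isometrically in $\ell^\infty$, and call the two inclusions $\iota$ and $\iota_0$.

The function $b=d_X(\cdot,W)$ is at least $\eta/L$ on $\partial X$. By slicing, for some $t\in(0,\eta/L)$ the restriction $T$ of $[[X]]$ to $\{b\le t\}$ is an integral current with $\mass(\partial T)\le L\eta^{-1}\vol(X\setminus W)$. On $\{b\le t\}$ we have $\|\iota x-\iota_0Fx\|\le3\eta$. Hence
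\[
H(x,s)=(1-s/\eta)\,\iota x+(s/\eta)\,\iota_0Fx
\]
is $C(L)$-Lipschitz on $\{b\le t\}\times[0,\eta]$. By the homotopy formula, the flat distance from $\iota_\#T$ to $(\iota_0F)_\#T$ is at most $C\eta(\mass(T)+\mass(\partial T))$. Finally $F_\#[[X]]=[[M]]$, and the two images of $[[X]]-T$ have mass at most $L^m\vol(X\setminus W)$.
\end{proof}

\subsection{Geodesics and the Ray Transform}
A compact smooth Riemannian manifold with boundary has curvature bounded above in the sense of Alexandrov \cite{ABB}. By compactness and \cite[Proposition II.1.4]{BH}, there is $l_0=l_0(M_0)>0$ such that
\begin{equation}\label{eq:short}
\text{locally shortest paths in $M_0$ of length at most $l_0$ are shortest.}
\end{equation}

A compact smooth Riemannian manifold $K$ is \emph{simple} if its boundary is strictly convex, any two points are joined by a unique geodesic, and there are no conjugate points. It then lies in the interior of a slightly larger simple manifold.

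We call $K$ \emph{s-injective} if every symmetric $2$-tensor $k\in L^2(K)$ with $\int_\gamma k(\dot\gamma,\dot\gamma)=0$ for almost every maximal geodesic $\gamma$ is the symmetrized covariant derivative of a vector field in $H^1_0(K)$. It is enough to know this for smooth $k$, because solenoidal tensors in the kernel are smooth \cite{SU1,SSU}. Published proofs cover nonpositive curvature \cite{PS}, all simple surfaces \cite{PSU}, and analytic and generic simple metrics \cite{SU2}.

\section{Examples}\label{sec:examples}

\subsection{Boundary Area Bound Removed}

\begin{ex}
Allen and Bryden \cite[Example 3.1]{AB} consider metrics $g_j\ge g_0$ on the flat unit disk which equal $g_0$ outside a collar of width $2/j$. The volume of the collar tends to zero while the boundary area tends to infinity. They state that there is no intrinsic flat limit, whereas Theorem \ref{thm:skeleton} gives convergence to the flat disk.

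Convergence can also be checked directly. The flat disk of radius $1-2/j$ embeds in both $M_j$ and $M_0$ with its distances preserved, and both complements have volume tending to zero. Divergence of the boundary areas is no obstruction, since mass is only lower semicontinuous.
\end{ex}

\subsection{Conditions on $\Gamma$ Removed}

\begin{ex}
Suppose that $\Gamma$ misses a point $p\in\partial M$. Let $h:M\to M$ be an embedding which pushes the boundary inward near $p$ and fixes $\Gamma$. Distances between points of $\Gamma$ are at least as large for $h^*g_0$ as for $g_0$, and the volume is smaller. So $\Gamma$ must contain the boundary.
\end{ex}

\begin{ex}
Let $M_0$ be a cap of radius $R\in(\pi/2,\pi)$ in the unit sphere. The round hemisphere of radius $\sin R$ has smaller volume, and its boundary distances are at least those of $M_0$. So the components of $M\setminus\Gamma$ cannot be arbitrary.
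\end{ex}

\subsection{Extendable Geodesics Removed}

\begin{prop}\label{prop:handle}
Suppose that $\partial M\neq\emptyset$ and $M_0$ does not have extendable geodesics. For every $\kappa>0$ there are competitors $(X_j,f_j)$ which satisfy \eqref{eq:hyp} with $\Gamma=\partial X_j$ and $\vare_j,\delta_j\to0$, satisfy $d_0(f_jx,f_jy)\le d_{X_j}(x,y)+\kappa$ for all $x,y$, and do not converge to $M_0$ in the intrinsic flat sense.
\end{prop}

\begin{proof}
The function
\[
(a,b)\mapsto\min_{p,q\in\partial M}\{d_0(p,a)+d_0(a,b)+d_0(b,q)-d_0(p,q)\}
\]
is continuous, nonnegative and not identically zero. So it is positive at some pair of distinct interior points $a,b$. Choose $\theta>0$ less than this value, $\kappa/3$ and $d_0(a,b)/2$. Put $h=d_0(a,b)-\theta$ and
\[
d(x,y)=\min\{d_0(x,y),\ d_0(x,a)+h+d_0(b,y),\ d_0(x,b)+h+d_0(a,y)\}.
\]
This metric agrees with $d_0$ on $\partial M\times\partial M$ and near the diagonal.

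Let $X_j$ be obtained by removing the balls of radius $1/j$ about $a$ and $b$ and attaching an oriented cylinder of length $h$ and width $O(1/j)$. Let $f_j$ be the identity outside the balls of radius $2/j$, and let it stretch the two annuli radially onto those balls. Let it map the cylinder, with constant speed along the axis, to an interior curve from $a$ to $b$ of length at most $h+2\theta$.

A shortest path in $X_j$ has length at most $h+O(1/j)$ in the cylinder and $O(1/j)$ in the annuli. So $f_j$ increases distances by at most $2\theta+O(1/j)$, which is less than $\kappa$ for large $j$. Outside the cylinder $|d_{X_j}-d|=O(1/j)$, and $\vol(X_j)\to\vol(M_0)$. This gives \eqref{eq:hyp}.

By Lemma \ref{lem:flat}, $X_j$ converges to $(M,d,[[M]])$. This space is not isometric to $M_0$, because $d$ and $d_0$ have the same Hausdorff measure and $\iint d<\iint d_0$.
\end{proof}

\section{Distances Under an Almost Isometric Map}\label{sec:upper}

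Here we show that a degree one map whose differential is almost isometric in $L^2$ gives an upper bound for distances on most of its domain. We push Lipschitz functions forward to functions of bounded variation and use a maximal function, in the spirit of \cite[Section 7]{AK} and \cite{Z}.

\begin{prop}\label{prop:upper}
Let $(X,F)$ be a competitor such that $F$ is $L$-Lipschitz and $\int_Xe(dF)^2\le r^{m+2}$, where $0<r\le r_0(M_0,L)$. There is a Borel set $W\subset F^{-1}(M\setminus\partial M)$ such that, with $C=C(M_0,L)$:
\begin{enumerate}
\item[(a)] $\vol(X\setminus W)\le Cr^{m+2}$, and $F(W)$ is $r$-dense in $M_0$;
\item[(b)] $d_X(x,y)\le d_0(Fx,Fy)+Cr$ for all $x,y\in W$;
\item[(c)] for each $p\in\partial M$ there is $x\in W$ with $d_0(Fx,p)+d_X(x,\partial X)\le Cr$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J=\det dF$ and $\sigma=F_\#(e(dF)^2\vol_X)$, a measure of mass at most $r^{m+2}$. Since $F$ has degree one, $\sum_{Fx=y}\sgn J(x)=1$ for almost every $y$, and $F_\#(J\vol_X)=\vol_0$. By \eqref{eq:alg} and the area formula, for Borel sets $Y\subset M$,
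\begin{equation}\label{eq:preimage}
\vol(F^{-1}Y)\le2\vol(Y)+Cr^{m+2},\qquad\int_M(\#F^{-1}(y)-1)\,dy\le Cr^{m+2}.
\end{equation}

For a $1$-Lipschitz function $\psi$ on $X$ put
\[
u(y)=\sum_{Fx=y}\psi(x)\sgn J(x).
\]
If $V$ is a smooth vector field supported in the interior of $M$, then Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_Mu\dv V=-\int_Xd\psi\big(\adj(dF)\,V\circ F\big).
\end{equation}
So $u$ has bounded variation, and by \eqref{eq:alg}
\begin{equation}\label{eq:Du}
|Du|\le(1+t)\vol_0+Ct^{-1}\sigma,\qquad0<t\le1.
\end{equation}
The right side does not depend on $\psi$.

Let $\psi_n=d_X(x_n,\cdot)$ for a dense sequence $x_n$, with corresponding functions $u_n$. Let $Y$ be the set of interior points $y$ such that $y$ has exactly one preimage, $J>0$ there, $y$ is a Lebesgue point of every $u_n$, and $\sigma(B(y,t))\le t^m$ for all $t>0$. After discarding a null set, $Y$ is Borel. By \eqref{eq:preimage} and the weak type bound for the maximal function, $\vol(M\setminus Y)\le Cr^{m+2}$. Put $W=F^{-1}(Y)$. Balls of radius $r$ have volume at least $cr^m$, so (a) holds.

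To prove (b), let $u=u_n$. Fix a finite atlas of $M$ with a partition of unity $\chi_i$. Let $u^i$ be the mollification of $u$ at scale $r$ in the $i$th chart, using a one-sided kernel in boundary charts. The coefficients of $g_0$ vary by $O(r)$ at this scale. Thus \eqref{eq:Du} with $t=r$ gives
\[
|du^i|\le1+Cr+Cr^{-m-1}\sigma(M)\le1+Cr.
\]
With $t=1$ it gives $|Du|(B(y,Cr))\le Cr^m$ for every $y$, so $|u^i-u^k|\le Cr$ on overlaps by the Poincar\'e inequality. Since $\sum d\chi_i=0$, the function $\tilde u=\sum\chi_iu^i$ is $(1+Cr)$-Lipschitz for $d_0$.

For $y\in Y$ we have $|Du|(B(y,t))\le Ct^m$ for all $t$. Summing the Poincar\'e inequality over dyadic scales gives $|u(y)-\tilde u(y)|\le Cr$. As $u_n\circ F=\psi_n$ on $W$,
\[
|\psi_n(x)-\psi_n(y)|\le d_0(Fx,Fy)+Cr\qquad\forall x,y\in W.
\]
Taking the supremum over $n$ proves (b).

To prove (c), extend $M_0$ across its boundary, take $\psi=d_X(\cdot,\partial X)$ and extend $u$ by zero. Since $\psi$ vanishes on $\partial X$, \eqref{eq:stokes} and \eqref{eq:Du} hold on the extension. The function $u$ vanishes on a definite fraction of $B=B(p,r)$, so
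\[
\int_B|u|\le Cr|Du|(B)\le Cr^{m+1}.
\]
Since $\vol(Y\cap B)\ge cr^m$, some $y\in Y\cap B$ has $u(y)\le Cr$. Its preimage is the required point.
\end{proof}

\section{Straightening the Comparison Map}\label{sec:straight}

In this section we assume the hypotheses of Theorem \ref{thm:main} with $\delta>0$. In case (I) we put $\kappa=3\rho$. In both cases $\kappa$ is small, and we assume $\vare+\delta\le\kappa/3$. The constants $c,C$ do not depend on $\kappa$, which is fixed only at the end of each argument. In both cases
\begin{equation}\label{eq:kappa}
d_0(fx,fy)\le d_X(x,y)+\kappa\qquad\forall x,y\in X.
\end{equation}
In case (I) this follows by applying \eqref{eq:hyp} to the first and last points, if any, at which a shortest path from $x$ to $y$ meets $\Gamma$.

\subsection{Families of Distance Functions}
We choose a manifold $N$ containing $M_0$ as a domain, a set of sources $S\subset N$, and probability measures $\lambda_s(y)\,ds$ on $S$. We write $\Phi_s=d_N(s,\cdot)$ and $v_s=\nabla\Phi_s$. Note that $d_N\le d_0$ on $M$.

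In case (I), let $N$ be closed and oriented, and let $S=N$. Fix $R$ with $10R$ less than the injectivity radius. Fix a smooth function $\chi$ of integral one, positive on $(R,4R)$ and zero elsewhere. Let $\lambda_s(y)\,ds$ be the image of $\chi(t)\,dt\,dv$ under
\[
s=\exp_y(-tv),\qquad v\in U_yN.
\]
In these coordinates $v_s(y)=v$, and the vector field $v_s$ becomes $\mathsf X+\partial_t$. By the invariance of the Liouville measure,
\begin{equation}\label{eq:divI}
\dv(\lambda_sv_s)\,ds=\chi'(t)\,dt\,dv.
\end{equation}

In case (II), let $N$ be a simple manifold containing $K$ in its interior, and let $S=\partial N$. Fix a compact neighborhood $K'$ of $K$ in the interior of $N$. For interior $y$, the map $s\mapsto v_s(y)$ is a diffeomorphism from $S$ to $U_yN$. Let $\lambda_s(y)\,ds$ correspond to $dv$. Now $v_s$ becomes $\mathsf X$, so, as observed in \cite[Section 3]{BI2},
\begin{equation}\label{eq:divII}
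\dv(\lambda_sv_s)=0.
\end{equation}

In both cases $\lambda_sv_s$ is smooth in $(y,s)$ and $m\int_Sv_s\otimes v_s\,\lambda_s\,ds=I$.

\subsection{The Projection}
The next construction follows Burago and Ivanov \cite{BI1,BI2}.

\begin{lem}\label{lem:P}
There are a smooth function $(x,s)\mapsto\phi_s(x)$ on $X\times S$ with $|d\phi_s|\le1$ and a smooth map $P:X\to N$ such that $w_s=\phi_s-\Phi_s\circ P$ satisfies
\begin{equation}\label{eq:gauge}
\int_Sw_s(x)\,(\lambda_sv_s)(Px)\,ds=0,
\end{equation}
\begin{equation}\label{eq:wsmall}
d_N(Px,fx)+\sup_s|w_s(x)|\le\begin{cases}C\kappa,&x\in X,\\ C\delta,&x\in\Gamma.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Start with
\[
\phi^0_s(x)=\inf_{z\in X}\big\{\Phi_s(fz)+d_X(z,x)+\kappa\,1_{X\setminus\Gamma}(z)\big\}.
\]
This is $1$-Lipschitz in each variable. By \eqref{eq:hyp} and \eqref{eq:kappa}, it differs from $\Phi_s\circ f$ by at most $\kappa$ on $X$ and by at most $\delta$ on $\Gamma$.

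Approximate it by $\sum\eta_i(s)\phi^0_{s_i}(x)$, where $\eta_i$ is a fine partition of unity on $S$. Mollify the finitely many functions $\phi^0_{s_i}$ and multiply them by a constant slightly less than one. We obtain a smooth $\phi$ with $|d\phi_s|\le1$ and $|\phi-\phi^0|\le\delta$.

For $x\in X$ consider the vector field
\[
\Omega_x(y)=m\int_S(\phi_s(x)-\Phi_s(y))(\lambda_sv_s)(y)\,ds.
\]
In normal coordinates on a ball of small fixed radius $r_1$ about $fx$, its derivative is $-I+O(r_1+\kappa)$. Also $|\Omega_x(fx)|\le m\sup_s|\phi_s(x)-\Phi_s(fx)|$. For small $\kappa$, it therefore has a unique zero $Px$ in this ball, and $d_N(Px,fx)\le C|\Omega_x(fx)|$. The implicit function theorem and the continuity of $f$ show that $P$ is smooth.
\end{proof}

From now on $v_s$ and $\lambda_s$ are evaluated at $Px$, which lies in $K'$ in case (II). Using the above coordinates on $S$, define functions on $X$ by
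\begin{align*}
\|w\|^2&=\int_{U_{Px}N}\int_R^{4R}w_s^2\,dt\,dv,&\ell&=\int_{U_{Px}N}\int_R^{4R}\chi'(t)w_s\,dt\,dv&&\text{in case (I)},\\
\|w\|^2&=\int_{U_{Px}N}w_s^2\,dv,&\ell&=0&&\text{in case (II)}.
\end{align*}
Put $\beta=\|w\|^2+|\ell|$, so that $\beta\le C\kappa$, and
\[
Q=\vare+\delta+\int_X\beta.
\]
We will control everything by $Q$, and then show that $Q\le C(\vare+\delta)$. Write
\[
J=\det dP,\qquad e=e(dP),\qquad\xi_s=\adj(dP)v_s,
\]
\[
D=\int_S\big(|\xi_s|-d\phi_s(\xi_s)\big)\lambda_s\,ds.
\]
The integrand of $D$ is nonnegative.

\begin{lem}\label{lem:pointwise}
At every point of $X$ we have $|dP|\le C$ and
\[
J\le1-ce^2+C\beta,\qquad D\le C(|1-J|+e^2+\beta).
\]
\end{lem}

\begin{proof}
Differentiating \eqref{eq:gauge} gives $A\,dP=E$, where
\[
A=I-m\int_Sw_s\nabla(\lambda_sv_s)\,ds,\qquad E=m\int_Sv_s\otimes d\phi_s\,\lambda_s\,ds.
\]
We have $|A-I|\le C\|w\|$, and $\tr A=m(1-\ell)$ by \eqref{eq:divI} or \eqref{eq:divII}. Hence $\det A\ge1-C\beta$ and $|dP|\le C$.

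Since $|d\phi_s|\le1$, the singular values $\mu_i$ of $E$ satisfy $\sum\mu_i\le m$. On $[0,m]$ we have $\log\mu\le\mu-1-c(\mu-1)^2$. Therefore
\[
|\det E|\le1-c\sum(\mu_i-1)^2.
\]
If $J\ge0$, then $\sum(\mu_i-1)^2=e(E)^2\ge\frac12e^2-C\|w\|^2$, and the first inequality follows from $J=\det E/\det A$. If $J<0$, it holds because $e$ is bounded.

For the second inequality, note that
\[
\int_Sd\phi_s(\xi_s)\lambda_s\,ds=\tfrac1m\tr(E\adj dP)=\tfrac1mJ\tr A=J(1-\ell).
\]
Expanding in the singular values of $dP$ when $e$ is small, and using boundedness otherwise, we get
\[
\int_S|\xi_s|\lambda_s\,ds\le\tfrac12\int_S(1+|\xi_s|^2)\lambda_s\,ds\le1+\tfrac{m-1}m(J-1)+Ce^2.
\]
Subtracting gives the claim.
\end{proof}

Join $f$ to $P$ by the homotopy along short geodesics of $N$. Fix $C_0$ so that the tracks of $\partial X$, and the image under $P$ of the closed $\delta$-neighborhood of $\partial X$, lie within $C_0\delta$ of $\partial M$. Then $P$ has degree one over
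\[
M'=\{y\in M:d_0(y,\partial M)>C_0\delta\}.
\]
Define the good set
\[
G=\{x\in P^{-1}(M'):\ e(x)\le\tfrac12,\ P^{-1}(Px)=\{x\}\}.
\]
On $G$ the map $P$ is injective and $J\ge2^{-m}$.

\begin{lem}\label{lem:integral}
We have
\[
\vol(X\setminus G)+\int_X(e^2+D)\le CQ,\qquad\vol(X)\ge\vol(M_0)-CQ.
\]
\end{lem}

\begin{proof}
Let $X'=P^{-1}(M')$. Then $\int_{X'}J=\vol(M')\ge\vol(M_0)-C\delta$. Since $J\le1+C\beta$, the second claim follows. Moreover
\[
\vol(X\setminus X')+\int_{X'}(1-J+C\beta)\le CQ.
\]
By Lemma \ref{lem:pointwise} the integrand is at least $ce^2\ge0$. So $\vol(X\setminus X')$ and the integrals over $X$ of $e^2$, $|1-J|$ and $D$ are at most $CQ$. Exactly as in \eqref{eq:preimage}, the set of points of $M'$ with several preimages has volume at most $CQ$, and so does its preimage. Finally $\vol\{e>\frac12\}\le CQ$.
\end{proof}

\subsection{Absorbing the Error with Small Cells}

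\begin{prop}\label{prop:I}
In case \textup{(I)}, if $\rho$ is sufficiently small, then $Q\le C(\vare+\delta)$.
\end{prop}

\begin{proof}
By (I) and \eqref{eq:wsmall}, there is a fixed $C_1$ such that, with $h=C_1\rho$, every path in $X$ whose image under $P$ has diameter at least $h$ meets $\Gamma$. Take $\rho$ so small that $h\le R/2$.

\smallskip
\emph{Preimages of geodesics.} For $(y,v)\in UN$ let $\gamma(\tau)=\exp_y(\tau v)$, $|\tau|\le h$. The set $P^{-1}(\gamma)$ is identified with the fibre over $(y,v)$ of the smooth map
\[
\Psi:P^*UN\times[-h,h]\to UN,\qquad\Psi(x,v',\tau)=\varphi_{-\tau}(Px,v').
\]
The Liouville form is invariant under the flow. So its pullback by $\Psi$ is, up to sign, the contraction of $d\tau\,dx\,dv'$ with a vector field tangent to the fibres. The component of this field along $X$ is $\xi=\adj(dP)v'$, and its component along $\partial_\tau$ is $J$. It vanishes only where $\xi=0$.

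By Sard's theorem, for almost every $(y,v)$ the set $P^{-1}(\gamma)$ is a compact $1$-manifold with boundary in $\partial X\cup\{\tau=\pm h\}$. We orient it by the nowhere vanishing tangent field $\xi$, and write $dl$ for its length element in $X$. For Borel $H\ge0$ the coarea formula gives
\begin{multline}\label{eq:crofton}
\int_{UN}\int_{P^{-1}(\gamma)}H(x,\dot\gamma(\tau),\tau)\,dl\,dv\,dy\\
=\int_{-h}^h\int_X\int_{U_{Px}N}H(x,v',\tau)\,|\adj(dP)v'|\,dv'\,dx\,d\tau.
\end{multline}

Take such a generic $(y,v)$ with $y=Px$, $x\in G$. The function $\tau$ on $P^{-1}(\gamma)$ vanishes only at $x$, and it changes sign there. So the component through $x$ is an arc and not a circle. Each half of this arc either ends on $\partial X\subset\Gamma$ or reaches $|\tau|=h$, and so meets $\Gamma$. Thus $x$ lies on a subarc $\alpha$, possibly a single point, with both endpoints in $\Gamma$.

If a smooth function $u$ on $\alpha$ satisfies $|u|\le C\delta$ at both endpoints, then
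\begin{equation}\label{eq:onesided}
|u(x)|\le C\delta+\int_\alpha(du)_+.
\end{equation}
Indeed, integrating from the initial point bounds $u(x)$, and integrating to the final point bounds $-u(x)$.

\smallskip
\emph{The quadratic term.} Let $s=\gamma(-t)$ with $t\in[R,4R]$, where the geodesic is extended. Along $\alpha$ we have $w_s=\phi_s-t-\tau$, so $dw_s\le dl-d\tau\le C\,dl$. On $\alpha\cap G$ we have $d\tau\ge(1-e)\,dl\ge\frac12dl$, and $\tau$ is injective there. So $\alpha\cap G$ has length at most $4h$. By \eqref{eq:wsmall}, \eqref{eq:onesided} and the Cauchy--Schwarz inequality,
\[
|w_s(x)|\le C\delta+\Big(4h\int_\alpha e^2\,dl\Big)^{1/2}+C\int_\alpha1_{X\setminus G}\,dl.
\]
Since $w$ is bounded, this implies
\[
w_s(x)^2\le C\delta+C\int_{P^{-1}(\gamma)}(e^2+1_{X\setminus G})\,dl.
\]
Integrate over $t$, $v$ and $y\in P(G)$. By \eqref{eq:crofton} and Lemma \ref{lem:integral},
\begin{equation}\label{eq:quad}
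\int_G\|w\|^2\le C\delta+ChQ.
\end{equation}

\smallskip
\emph{The linear term.} Let also $s_0=\gamma(-t_0)$ with $t_0\in[2R,3R]$. Along $\alpha$,
\[
d(w_s-w_{s_0})=d\phi_s-d\phi_{s_0}\le dl-d\phi_{s_0},
\]
and the right side is nonnegative on all of $P^{-1}(\gamma)$. Since $\int\chi'=0$, \eqref{eq:onesided} gives
\[
\Big|\int_R^{4R}\chi'(t)w_s(x)\,dt\Big|\le C\delta+C\int_{P^{-1}(\gamma)}(dl-d\phi_{s_0}).
\]
Integrate over $v$ and $y\in P(G)$, average over $t_0$, and apply \eqref{eq:crofton}. In the variables on its right side, $s_0=\exp_{Px}(-(t_0+\tau)v')$, and the integrand is $|\xi_{s_0}|-d\phi_{s_0}(\xi_{s_0})$. Moreover $t_0+\tau\in[\frac32R,\frac72R]$, where $\chi\ge c$. Hence
\begin{equation}\label{eq:lin}
\int_G|\ell|\le C\delta+Ch\int_XD\le C\delta+ChQ.
\end{equation}

\smallskip
Finally $\int_{X\setminus G}\beta\le C\kappa Q$. Together with \eqref{eq:quad} and \eqref{eq:lin}, this gives $Q\le\vare+C\delta+C\rho Q$. Choose $\rho$ so that $C\rho\le\frac12$.
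\end{proof}

\subsection{Absorbing the Error with the Ray Transform}
Now assume (II). For a symmetric $2$-tensor $k\in L^2(K)$, extended by zero to $N$, let $Tk(y,v)$ be the integral of $k(\dot\gamma,\dot\gamma)$ along the geodesic which starts on $\partial N$ and ends with velocity $(y,v)$. Let $\mathcal Z\subset L^1(UN)$ be the closed subspace of functions $z$ which vanish over $N\setminus K'$ and satisfy $\int z(y,v)\,v\,dv=0$ for almost every $y$.

\begin{lem}\label{lem:ehrling}
For every $\eta>0$ there is $C_\eta$ such that, for all $k\in L^2(K)$ and $z\in\mathcal Z$,
\[
\|Tk\|_{L^2}\le\eta\|k\|_{L^2}+C_\eta\|Tk-z\|_{L^1}.
\]
\end{lem}

\begin{proof}
By the invariance of the Liouville measure, $T:L^2(K)\to L^2(UN)$ is bounded and
\[
T^*Tk(y)=\iint a(y,v,t)\,k\big(\dot\gamma_{y,v}(t),\dot\gamma_{y,v}(t)\big)\,v\otimes v\,dt\,dv
\]
with $0\le a\le\diam(N)$. In polar coordinates this is an integral operator whose kernel is $O(d_N(y,y')^{1-m})$. By Schur's test it is a norm limit of operators with bounded kernels. So $T^*T$, and hence $T$, is compact.

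Suppose that $Tk\in\mathcal Z$. Then $Tk$ vanishes near $\partial N$, so $k$ has zero integral along almost every maximal geodesic of $N$. Such a geodesic meets $K$ in at most one segment, because $K$ and $N$ are both simple. By s-injectivity, $k$ is the symmetrized derivative of some $V\in H_0^1(K)$. Then $Tk(y,v)=\langle V(y),v\rangle$, and $\int Tk\,v\,dv=0$ forces $V=0$. Thus $Tk=0$.

If the lemma failed, there would be $k_n$ and $z_n$ with $\|Tk_n\|_{L^2}=1$, $\|k_n\|_{L^2}\le1/\eta$ and $\|Tk_n-z_n\|_{L^1}\to0$. A weak subsequential limit $k$ would satisfy $\|Tk\|_{L^2}=1$ and $Tk\in\mathcal Z$, a contradiction.
\end{proof}

\begin{prop}\label{prop:II}
In case \textup{(II)}, if $\kappa$ is sufficiently small, then $Q\le2(\vare+\delta)$.
\end{prop}

\begin{proof}
Let $\vartheta=\min\{1,d_X(\cdot,\partial X)/\delta\}$. It equals one near $G$. By \eqref{eq:wsmall}, $\vartheta w_s$ is $C$-Lipschitz, and it vanishes on $\partial X$. Define $\bar w$ almost everywhere on $UN$ by
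\[
\bar w(y,v_s(y))=\sum_{Px=y}\vartheta(x)w_s(x)\sgn J(x).
\]
By the area formula and \eqref{eq:gauge}, $\bar w\in\mathcal Z$. For $y=Px$ with $x\in G$, put
\[
k_y(v,v)=\tfrac12\big(|(d_xP)^{-1}v|^2-|v|^2\big),
\]
and put $k=0$ elsewhere. By Lemma \ref{lem:integral}, $\|k\|_{L^2}^2\le CQ$.

Let $\zeta$ be a bounded function on $UN$, smooth over the interior, and write $\zeta_s(y)=\zeta(y,v_s(y))$. By \eqref{eq:divII}, $\dv(\zeta_s\lambda_sv_s)=(\mathsf X\zeta)_s\lambda_s$. Applying Stokes' theorem as in \eqref{eq:stokes} for each $s$ gives
\[
\int_{UN}\bar w\,\mathsf X\zeta=-\int_X\int_S\zeta_s(Px)\,d(\vartheta w_s)(\xi_s)\,\lambda_s\,ds\,dx.
\]
Off $G$ we have $|d(\vartheta w_s)(\xi_s)|\le C$. On $G$,
\[
d(\vartheta w_s)(\xi_s)=d\phi_s(\xi_s)-J=Jk(v_s,v_s)+O(e^2)-\big(|\xi_s|-d\phi_s(\xi_s)\big),
\]
because $|\xi_s|=J|dP^{-1}v_s|$. By Lemma \ref{lem:integral},
\[
\Big|\int_{UN}\big(\bar w\,\mathsf X\zeta+k(v,v)\zeta\big)\Big|\le CQ\sup|\zeta|.
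\]

Given a smooth function $\omega$ on $UN$, let $\zeta$ be its integral along the forward orbit up to $\partial N$. Then $\mathsf X\zeta=-\omega$, $\sup|\zeta|\le C\sup|\omega|$ and $\int k(v,v)\zeta=\int\omega\,Tk$. We conclude that
\[
\|\bar w-Tk\|_{L^1}\le CQ.
\]
Lemma \ref{lem:ehrling} now gives $\|Tk\|_{L^2}^2\le C\eta^2Q+C'_\eta Q^2$.

Over $P(G)$ we have $\bar w(Px,v_s)=w_s(x)$, so $|\bar w|\le C\kappa$ and
\[
\bar w^2\le(Tk)^2+2|\bar w||\bar w-Tk|\le(Tk)^2+C\kappa|\bar w-Tk|.
\]
Adding the contribution of $X\setminus G$, we obtain
\[
\int_X\beta\le C(\eta^2+\kappa)Q+CC'_\eta Q^2.
\]
We know that $Q\le C\kappa$. Choosing first $\eta$ and then $\kappa$ small makes the right side at most $Q/2$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\rho$ or $\kappa$ as in Propositions \ref{prop:I} and \ref{prop:II}. They will be decreased below, in a way that depends only on the model. We may assume that $\delta>0$, by passing to a limit.

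For the volume inequality we may assume $\vol(X)\le\vol(M_0)$ and take $\vare=0$. For small $\delta$ it follows from Lemma \ref{lem:integral} and $Q\le C\delta$. For the other $\delta$ it is trivial. Since $d_{\mathcal F}(X,M_0)\le\vol(X)+\vol(M_0)$, in proving the second inequality we may assume that $\vare+\delta$ is as small as we need.

\smallskip
\emph{Step 1: a map into $M$.} For small $\kappa$, the image of $P$ lies in the union of $M$ and a fixed collar of $\partial M$ in $N$. Use collar coordinates $(z,t)$, where $t$ is the signed distance to $\partial M$, positive in $M$. Let $F$ be the composition of $P$ with
\[
(z,t)\mapsto\big(z,\ \min\{t,\,2(t-C_0\delta)\}_+\big),
\]
extended by the identity. If $\partial M=\emptyset$, let $F=P$.

Then $F:(X,\partial X)\to(M,\partial M)$ is $C$-Lipschitz and has degree one. By Lemma \ref{lem:integral}, it agrees with $P$ outside a set of volume $CQ$. Hence $\int_Xe(dF)^2\le r^{m+2}$ with
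\[
r=C(\vare+\delta)^{\frac1{m+2}}\ge\delta.
\]
Let $W$ be given by Proposition \ref{prop:upper}. By \eqref{eq:wsmall}, $d_0(Fx,fx)$ is at most $C\kappa$ on $X$ and at most $C\delta$ on $\Gamma$. Therefore
\begin{equation}\label{eq:lower}
d_X(x,y)\ge d_0(Fx,Fy)-Cr
\end{equation}
for $x,y\in\Gamma$. Our aim is to extend this to $x,y\in W$.

In case (I) there is also a constant $\Lambda$, independent of $\rho$, such that
\begin{equation}\label{eq:avoid}
\begin{gathered}
\text{a path whose interior avoids $\Gamma$ has an image under $F$}\\
\text{of diameter at most $(\Lambda-2)\rho$.}
\end{gathered}
\end{equation}
We require $2\Lambda\rho\le l_0$, and may assume $r\le\rho$.

\smallskip
\emph{Step 2: extending geodesics to $\Gamma$.} Let $x\in W$, $a=Fx$ and $b\in M$. In case (I) assume that $d_0(a,b)\le\Lambda\rho$. We claim that some $z\in\Gamma$ satisfies
\begin{equation}\label{eq:behind}
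d_X(z,x)+d_0(a,b)\le d_0(Fz,b)+Cr.
\end{equation}
By Proposition \ref{prop:upper}(b) and the Lipschitz bound for $F$, it is enough to find $p\in M$, $x'\in W$ and $z\in\Gamma$ with
\begin{equation}\label{eq:triple}
d_0(p,b)=d_0(p,a)+d_0(a,b),\qquad d_0(Fx',p)+d_X(x',z)\le Cr.
\end{equation}
If the first condition holds for some $p\in\partial M$, then Proposition \ref{prop:upper}(c) supplies $x'$ and $z$. This settles case (II), where geodesics are extendable.

In case (I), take a shortest path from $b$ to the interior point $a$. Continue it past $a$ as a geodesic, in any direction if $a=b$, until it reaches $\partial M$ or has travelled a further distance $\Lambda\rho$. The whole path is shortest by \eqref{eq:short}. If it reaches $\partial M$, we are done.

Otherwise choose points $a=p_0,\dots,p_n$ on the continuation, at most $r$ apart, with $p_n$ its endpoint. Choose $x_i\in W$ with $d_0(Fx_i,p_i)\le r$ and $x_0=x$. By Proposition \ref{prop:upper}(b), consecutive points $x_i$ are joined by paths of length at most $Cr$. Since $d_0(Fx_0,Fx_n)\ge(\Lambda-1)\rho$, one of these paths meets $\Gamma$ by \eqref{eq:avoid}. This gives \eqref{eq:triple} with $p=p_i$ and $x'=x_i$ for some $i$.

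\smallskip
\emph{Step 3: the lower bound.} Let $x\in W$, and first let $y\in\Gamma$. If Step 2 applies with $b=Fy$, then \eqref{eq:lower} for the pair $(z,y)$ and \eqref{eq:behind} give
\begin{equation}\label{eq:transfer}
d_X(x,y)\ge d_X(z,y)-d_X(z,x)\ge d_0(Fx,Fy)-Cr.
\end{equation}
If not, we are in case (I). Let $y'$ be the first point of $\Gamma$ on a shortest path from $x$ to $y$. By \eqref{eq:avoid}, Step 2 applies with $b=Fy'$. Adding the bounds for $(x,y')$ and $(y',y)$ proves \eqref{eq:lower} on $W\times\Gamma$.

Now let $y\in W$. If Step 2 applies with $b=Fy$, then \eqref{eq:transfer} is again valid, since \eqref{eq:lower} is now known for $(z,y)$. If not, a shortest path from $x$ to $y$ meets $\Gamma$ by \eqref{eq:avoid}, and we add the bounds for its two pieces. Together with Proposition \ref{prop:upper}(b), this proves
\begin{equation}\label{eq:distortion}
|d_X(x,y)-d_0(Fx,Fy)|\le Cr=:\eta\qquad\forall x,y\in W.
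\end{equation}

\smallskip
\emph{Step 4: the flat estimate.} Let $W'=\{x\in W:d_0(Fx,\partial M)\ge\eta\}$. By \eqref{eq:preimage} and Proposition \ref{prop:upper}(a), $\vol(X\setminus W')\le Cr$. Lemma \ref{lem:flat} applied to $W'$ gives $d_{\mathcal F}(X,M_0)\le Cr$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:skeleton} and \ref{thm:boundary}]
For large $j$ apply Theorem \ref{thm:main} with $X=M_j$, $f$ the identity, $\delta=|\delta_j|$ and $\vare=(\vol(M_j)-\vol(M_0))_+$. For Theorem \ref{thm:skeleton} use case (I) with $\Gamma=\Gamma_j$. For Theorem \ref{thm:boundary} use case (II) with $K=M_0$ and $\Gamma=\partial M$. The first inequality of \eqref{eq:concl}, together with \eqref{eq:above}, gives $\vol(M_j)\to\vol(M_0)$. The second gives $d_{\mathcal F}(M_j,M_0)\to0$.
\end{proof}

\section{Application to Gromov--Hausdorff Stability}\label{sec:GH}

Our hypotheses allow long thin spikes, so they do not imply Gromov--Hausdorff convergence. Once balls of small volume are excluded, we obtain a counterpart for curved limits of Ivanov's stability theorem for convex Euclidean regions \cite{Iv1}.

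\begin{cor}
In Theorem \ref{thm:skeleton} or Theorem \ref{thm:boundary}, suppose in addition that
\[
\liminf_{j\to\infty}\ \inf_{x\in M}\vol_j(B_{g_j}(x,t))>0\qquad\forall t>0.
\]
Then $M_j$ also converges to $M_0$ in the Gromov--Hausdorff sense.
\end{cor}

\begin{proof}
We may assume $\delta_j>0$. Let $F_j$, $W_j$ and $r_j\to0$ be as in the proof of Theorem \ref{thm:main}. Since $\vol_j(M\setminus W_j)\to0$, for each $t>0$ the set $W_j$ is $t$-dense in $M_j$ when $j$ is large. By \eqref{eq:distortion} and Proposition \ref{prop:upper}(a), the map $F_j|_{W_j}$ has distortion at most $Cr_j$ and an $r_j$-dense image in $M_0$.
\end{proof}

\end{document}
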